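\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eB}{\mathbf{e}}
\newcommand{\vB}{\mathbf{v}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Symmetry of Traveling Solitary Waves]{A Short Proof of Symmetry for Traveling \\ Solitary Waves of dispersion generalized NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bugiera, Lenzmann,
Schikorra and Sok on the cylindrical and conjugation symmetry of boosted ground
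states for $\ii \partial_t u = P(D)u - |u|^{2\sigma}u$ with $\sigma \in \N$.
The main observation is that the Fourier transform of a ground state has no
zeros, because its zero set is both open and closed. This removes the analysis
of Minkowski sums and the rigidity theorem for the Hardy--Littlewood majorant
problem from the proof. It also yields conjugation symmetry in all dimensions,
with no symmetry or analyticity of the symbol.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note is concerned with the symmetries of \textbf{traveling solitary waves}
$u(t,x) = e^{\ii \omega t} Q(x - \vB t)$ for the equation
\begin{equation}\tag{gNLS}
\ii \partial_t u = P(D) u - |u|^{2\sigma} u, \qquad (t,x) \in \R \times \R^n,
\end{equation}
where $P(D)$ is a Fourier multiplier with real symbol $p(\xi)$, and where
$\omega \in \R$ and $\vB \in \R^n$ are given. For $P(D) = -\Delta$, a Galilean
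boost reduces the problem to $\vB = 0$. No such reduction is known for general
symbols. Nevertheless, Bugiera, Lenzmann, Schikorra and Sok \cite{BLSS} showed
that for integer $\sigma$, and for symbols adapted to an axis $\eB$ parallel to
$\vB$, every ground state profile has the following two properties after a
translation and a change of phase.
\begin{enumerate}
\item[(S1)] \textbf{Cylindrical symmetry:} $Q(\mathsf{R}x) = Q(x)$ a.\,e., for
each $\mathsf{R} \in \mathrm{O}(n)$ that fixes $\eB$.
\item[(S2)] \textbf{Conjugation symmetry:} $Q(-x) = \overline{Q(x)}$ a.\,e.
\end{enumerate}
Our purpose is to prove their result, in its full form, by a much shorter
argument. Apart from the inequalities of H\"older, Young and Hausdorff--Young,
we use only basic measure theory and Fourier analysis.

\subsection{Setup of the Problem}
The operator $P(D) + \ii \vB \cdot \nabla + \omega$ has the symbol
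\[
m(\xi) := p(\xi) - \vB \cdot \xi + \omega .
\]

\begin{assumption}\label{ass1}
The function $m$ is continuous, and there are $s > 0$ and $C \geq 1$ with
\[
C^{-1} (1+|\xi|)^{2s} \leq m(\xi) \leq C (1+|\xi|)^{2s}
\quad \text{for all $\xi \in \R^n$}.
\]
The power $\sigma \geq 1$ is an integer and is subcritical, that is,
$\sigma (n - 2s) < 2s$.
\end{assumption}

This covers the setting of \cite{BLSS}. There $p$ is continuous with
$A|\xi|^{2s} + c \leq p(\xi) \leq B|\xi|^{2s}$, where $A, B>0$ and
$s \geq \frac12$; one requires $|\vB| < A$ if $s = \frac12$, and
$\omega > -\inf_\xi (p(\xi) - \vB \cdot \xi)$. The last condition says that
$\inf m > 0$, and the others make $m(\xi)$ comparable to $|\xi|^{2s}$ for large
$|\xi|$. Our condition on $\sigma$ is the condition $\sigma < \sigma_*(s,n)$ of
\cite{BLSS}.

A \textbf{boosted ground state} is a minimizer of
\[
\mathcal{J}(u) :=
\frac{\big( \int_{\R^n} m(\xi) |\widehat{u}(\xi)|^2 \, d\xi \big)^{\sigma+1}}
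{\| u \|_{L^{2\sigma+2}}^{2\sigma+2}}
\quad \text{over $u \in H^s(\R^n) \setminus \{0\}$},
\]
where $\widehat{u}(\xi) = \FF u(\xi) = (2\pi)^{-n/2} \int u(x) e^{-\ii x \cdot \xi}\,dx$.
For the existence of minimizers, which plays no role below, see \cite{Hi} and
\cite[Theorem 1]{BLSS}. (Numbered references to \cite{BLSS,BLS} are to the arXiv
versions.)

\subsection{Cylindrical and Conjugation Symmetry for $n \geq 2$}
Given $\eB \in \mathbb{S}^{n-1}$, write $\xi = \xi_\parallel \eB + \xi_\perp$
with $\xi_\perp \perp \eB$.

\begin{assumption}\label{ass2}
We have $\vB = |\vB| \eB$, and $p = p(\xi_\parallel, |\xi_\perp|)$ is strictly
increasing in $|\xi_\perp|$ for each fixed $\xi_\parallel$.
\end{assumption}

Let $f^{*_\eB}$ be the function obtained by taking the symmetric-decreasing
rearrangement of $|f|$ in each hyperplane perpendicular to $\eB$. Following
\cite{BLSS}, we put
\[
u^{\sharp_\eB} := \FF^{-1} \big( (\widehat{u})^{*_\eB} \big), \qquad
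u^\bullet := \FF^{-1} \big( |\widehat{u}| \big).
\]
The following is the main theorem of \cite{BLSS}, stated there as Theorem 2.

\begin{theorem}[Symmetry for $n \geq 2$]\label{thm:sym}
Let $n \geq 2$ and let Assumptions \ref{ass1} and \ref{ass2} hold. For every
boosted ground state $Q$ there exist $\alpha \in \R$ and $x_0 \in \R^n$ such that
\[
Q(x) = e^{\ii \alpha} Q^{\sharp_\eB}(x + x_0) \quad \text{for a.\,e.~$x \in \R^n$}.
\]
The function $Q^{\sharp_\eB}$ satisfies {\em (S1)} and {\em (S2)}.
\end{theorem}

Let us compare the two proofs. Both follow the plan of Lenzmann and Sok
\cite{LS}, which is to determine the modulus $g = |\widehat{Q}|$ by
rearrangement and the phase of $\widehat{Q}$ from the equality
$\|Q\|_{L^{2\sigma+2}} = \|Q^\bullet\|_{L^{2\sigma+2}}$. The proof in
\cite{BLSS} applies the Brascamp--Lieb--Luttinger inequality in $\R^{n-1}$, then
shows that $\Omega = \{ g > 0 \}$ is connected, and finally invokes the rigidity
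theorem of \cite{LS} for the majorant problem. The central step is the
connectedness. It rests on the symmetry of $\Omega$ and on a classification of
the open subsets of $\R$ that equal their own $(2\sigma+1)$-fold Minkowski sum.

Our starting point is that $\sigma$ of the factors in $|Q|^{2\sigma}Q$ are
complex conjugates, and that these are \emph{reflected} by the Fourier
transform. The reflections are absent from the convolution equation used in
\cite[Lemma 4.2]{BLSS}, although $g$ need not be even. When they are kept, the
equation for $g$ reads
\[
m g = \lambda\, W * g, \qquad \lambda>0,
\]
where $W \geq 0$ is an autocorrelation and is therefore positive near the origin.
This simplifies the proof in three ways.
\begin{enumerate}
\item[1)] If $g$ vanishes at a point, it vanishes nearby. Hence
$\Omega = \R^n$, and no Minkowski sums are needed.
\item[2)] The phase of $\widehat{Q}$ is then defined on the whole group $\R^n$,
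and the triangle inequality shows directly that it is a multiple of a character.
No rigidity theorem is needed.
\item[3)] The phase is now settled without any rearrangement. For the modulus,
it is enough to rearrange along one family of parallel lines at a time. This
takes only a one-dimensional convolution inequality, which has a short proof
(Appendix \ref{app}).
\end{enumerate}

Steps 1) and 2) have precedents. Christ and Shao \cite{CS} identify the complex
extremizers of a Fourier restriction inequality by using positivity, obtained
from the Euler--Lagrange equation, together with a functional equation for the
phase; see also Foschi \cite{Fo} for such functional equations. A
Perron--Frobenius argument in Fourier space appears in \cite[Theorem 1]{BLS}, for
linear problems whose kernel is assumed positive almost everywhere.

\subsection{Conjugation Symmetry for $n \geq 1$}
Since 1) and 2) make no use of Assumption \ref{ass2}, we also obtain the
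following result.

\begin{theorem}[Conjugation Symmetry]\label{thm:conj}
Let $n \geq 1$ and let Assumption \ref{ass1} hold. For every boosted ground
state $Q$, the function $\widehat{Q}$ is continuous and has no zeros, and there
exist $\alpha \in \R$ and $x_0 \in \R^n$ such that
\[
Q(x) = e^{\ii \alpha} Q^\bullet(x + x_0) \quad \text{for a.\,e.~$x \in \R^n$}.
\]
The function $Q^\bullet$ satisfies {\em (S2)}.
\end{theorem}

\begin{remark*}
The case $n = 1$ contains \cite[Theorem 3]{BLSS}. For general $n$, Bugiera,
Lenzmann and Sok \cite[Theorem 2]{BLS} proved this representation for smooth
symbols, assuming that $Q$ decays exponentially. They obtain $\Omega = \R^n$ from
the analyticity of $\widehat{Q}$. Theorem \ref{thm:conj} needs neither
hypothesis.
\end{remark*}

\subsection{Examples}
Let $\sigma\in\N$ be subcritical and $\omega > -\inf_\xi (p(\xi) - \vB \cdot \xi)$.
For $n \geq 2$, Theorem \ref{thm:sym} applies to the \textbf{fractional NLS},
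$P(D) = (-\Delta)^s$ with $s > \frac12$, and to the \textbf{fourth-order NLS},
$P(D) = \Delta^2 + \mu \Delta$ with $\mu \leq 0$. Theorem \ref{thm:conj} also
allows $\mu > 0$. In addition, it covers the \textbf{half-wave} and
\textbf{square-root Klein--Gordon} operators $\sqrt{-\Delta + M^2}$ for $n = 1$
and $|\vB| < 1$.

\section{Convolutions and Rearrangements in Fourier Space}

From now on Assumption \ref{ass1} is in force, and $k := \sigma + 1 \geq 2$.

\subsection{Preliminaries}
Let $X = L^2(\R^n, m\,d\xi) = \FF (H^s(\R^n))$. We write $f^{*j}$ for the
convolution of $j$ copies of $f$, and $\widetilde{f}(\xi) = \overline{f(-\xi)}$.
Thus $\FF \overline{u} = \widetilde{f}$ if $\FF u = f$, and $\widetilde f \in X$
if $f \in X$.

Subcriticality means that $m^{-k/\sigma}$ is integrable. By H\"older's
inequality, $X$ therefore embeds into $L^{2k/(2k-1)}$. It also embeds into $L^2$,
and hence into $L^{j/(j-1)}$ for $2 \leq j \leq 2k$. For such $j$ and for
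$f_i = \widehat{u}_i \in X$, Young's inequality shows that the integral
\[
(f_1 * \cdots * f_j)(\xi) = \int_{(\R^n)^{j-1}} f_1(\eta_1) \cdots f_{j-1}(\eta_{j-1})\,
f_j(\xi - \eta_1 - \cdots - \eta_{j-1}) \, d\eta
\]
converges absolutely for every $\xi$ and is bounded by
$\prod_i \|f_i\|_{L^{j/(j-1)}}$. The Hausdorff--Young inequality gives
$u_i \in L^j$. Approximating by Schwartz functions, we get the usual formula
\begin{equation}\label{eq:conv}
f_1 * \cdots * f_j = (2\pi)^{n(j-1)/2}\, \FF(u_1 \cdots u_j) \in C_0(\R^n)
\qquad (2 \leq j \leq 2k)
\end{equation}
at every point. Here $C_0$ denotes the continuous functions that tend to zero at
infinity. Set
\[
\EE(f) := \int_{\R^n} m |f|^2 \, d\xi, \qquad
\NN(f) := \| f^{*k} \|_{L^2}^2 = \big( f^{*k} * \widetilde{f}^{\,*k} \big)(0).
\]
By \eqref{eq:conv} and Plancherel's theorem,
$\NN(\widehat{u}) = (2\pi)^{n\sigma} \|u\|_{L^{2k}}^{2k}$. So $Q$ is a boosted
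ground state if and only if $f = \widehat{Q}$ maximizes $\NN/\EE^k$ on
$X \setminus \{0\}$. We call such an $f$ a \textbf{maximizer}.

The Euler--Lagrange equation for $\mathcal{J}$ states that $m(D)Q$ is a positive
multiple of $Q^\sigma \overline{Q}{}^{\sigma} Q$. By \eqref{eq:conv}, every
maximizer thus satisfies
\begin{equation}\label{eq:EL}
m f = \lambda\, W_f * f, \qquad W_f := f^{*\sigma} * \widetilde{f}^{\,*\sigma},
\end{equation}
with some $\lambda > 0$. Both $W_f$ and $W_f * f$ lie in $C_0$, by
\eqref{eq:conv} with $j = 2\sigma$ and $j = 2\sigma+1$. Consequently each
maximizer has a representative in $C_0$, which we always choose, and
\eqref{eq:EL} holds at every point.

\subsection{Rearrangement along Lines}
For $S \subset \R$ of finite measure, let $S^* = (-|S|/2, |S|/2)$. For
$h : \R \to [0,\infty)$ whose sets $\{h > \tau\}$, $\tau>0$, have finite measure,
let $h^* = \int_0^\infty \chi_{\{h > \tau\}^*} \, d\tau$.

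Given a unit vector $\nu$, write the points of $\R^n$ as $y + t\nu$ with
$y \in \nu^\perp$ and $t \in \R$. For $0 \leq g \in C_0(\R^n)$, let $g^\nu$ be
the function obtained by replacing $h(t) = g(y + t\nu)$ with $h^*(t)$ for each
$y$.

\begin{lemma}\label{lem:lines}
Let $n \geq 2$, let Assumption \ref{ass2} hold, and let $\nu \perp \eB$ be a unit
vector. For $0 \leq g \in X \cap C_0$ we have
\[
\NN(g^\nu) \geq \NN(g) \quad \text{and} \quad \EE(g^\nu) \leq \EE(g).
\]
If $\EE(g^\nu) = \EE(g)$, then $g = g^\nu$ almost everywhere.
\end{lemma}

\begin{proof}
By Tonelli's theorem,
\[
\NN(g) = \int_{(\nu^\perp)^{2k-1}} (h_1 * \cdots * h_{2k})(0) \, dy_1 \cdots dy_{2k-1},
\]
where $y_{2k} = -y_1 - \cdots - y_{2k-1}$, and where $h_i(t) = g(y_i + t\nu)$ for
$i \leq k$ and $h_i(t) = g(-y_i - t\nu)$ for $i > k$. Replacing $g$ with $g^\nu$
replaces each $h_i$ with $h_i^*$. So the first inequality follows from Lemma
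\ref{lem:riesz}.

For the second one, note that $m_y(t) := m(y + t\nu)$ is a strictly increasing
function of $|t|$, by Assumption \ref{ass2}. For $y \in \nu^\perp$ and
$\tau > 0$, consider the bounded set $S = \{ t : g(y + t\nu) > \tau \}$ and write
$S^* = (-\rho, \rho)$. Since $|S| = |S^*|$,
\begin{equation}\label{eq:bathtub}
\int_S m_y \, dt - \int_{S^*} m_y \, dt
= \int_\R \big( m_y(t) - m_y(\rho) \big) \big( \chi_S(t) - \chi_{S^*}(t) \big) \, dt \geq 0.
\end{equation}
Indeed, the last integrand is nonnegative. It is positive on the symmetric
difference $S \triangle S^*$, except possibly at $t = \pm\rho$. Now
$g^2 = \int_0^\infty 2\tau \chi_S \, d\tau$ and
$(g^\nu)^2 = \int_0^\infty 2\tau \chi_{S^*} \, d\tau$ on each line. Integrating
\eqref{eq:bathtub} against $2\tau \, d\tau \, dy$ gives
$\EE(g^\nu) \leq \EE(g)$. Equality forces $|S \triangle S^*| = 0$ for
a.\,e.~$(y,\tau)$, and then $g = g^\nu$ almost everywhere.
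\end{proof}

\section{Proof of Theorem \ref{thm:sym}}

Let $Q$ be a boosted ground state, and put $f = \widehat{Q}$ and $g = |f|$. We
have $\EE(g) = \EE(f)$ and $|f^{*k}| \leq g^{*k}$. Since $f$ is a maximizer, it
follows that $g$ is a maximizer too and that $\NN(f) = \NN(g)$. As $f^{*k}$ and
$g^{*k}$ are continuous, this yields
\begin{equation}\label{eq:equality}
|f^{*k}(\xi)| = g^{*k}(\xi) \quad \text{for all $\xi \in \R^n$}.
\end{equation}
These facts and the next two lemmas hold for all $n \geq 1$, without Assumption
\ref{ass2}.

\subsection{The Zero Set and the Phase of $\widehat{Q}$}

\begin{lemma}\label{lem:positive}
We have $g(\xi) > 0$ for all $\xi \in \R^n$.
\end{lemma}

\begin{proof}
The kernel $W_g$ is continuous and nonnegative, and
$W_g(0) = \| g^{*\sigma} \|_{L^2}^2 > 0$. Hence $W_g > 0$ on some ball
$B_\delta(0)$. If $g(\xi) = 0$, then \eqref{eq:EL} for the maximizer $g$ gives
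\[
\int_{\R^n} W_g(\xi - \eta)\, g(\eta) \, d\eta = 0,
\]
and so the continuous function $g \geq 0$ vanishes on $B_\delta(\xi)$. The zero
set of $g$ is therefore open as well as closed. Since $g \not\equiv 0$, it is
empty.
\end{proof}

\begin{lemma}\label{lem:phase}
There exist $\alpha \in \R$ and $x_0 \in \R^n$ with
$f(\xi) = e^{\ii (\alpha + x_0 \cdot \xi)} g(\xi)$ for all $\xi$. Equivalently,
$Q = e^{\ii\alpha} Q^\bullet(\cdot + x_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:positive}, $\phi = f/g$ is a continuous function of modulus one
on $\R^n$. Identity \eqref{eq:equality} says that equality holds in the triangle
inequality for the integral defining $f^{*k}(\xi)$. Its integrand is continuous
and has no zeros, so it has constant argument. In other words,
$\phi(\eta_1) \cdots \phi(\eta_k)$ depends only on $\eta_1 + \cdots + \eta_k$.
Comparing the $k$-tuples $(\xi, \eta, 0, \ldots, 0)$ and
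$(\xi + \eta, 0, \ldots, 0)$, we find
\[
\phi(\xi) \phi(\eta) = \phi(\xi + \eta) \phi(0) \quad \text{for all $\xi, \eta \in \R^n$}.
\]
Thus $\phi/\phi(0)$ is a continuous character of $\R^n$, and hence equals
$e^{\ii x_0 \cdot \xi}$ for some $x_0$.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:sym}}
Now let $n \geq 2$ and let Assumption \ref{ass2} hold. By Lemma \ref{lem:phase},
it remains to show that $g = g^{*_\eB}$.

Let $\nu \perp \eB$ be a unit vector. Because $g$ is a maximizer, Lemma
\ref{lem:lines} forces $\EE(g^\nu) = \EE(g)$, and so $g = g^\nu$ almost
everywhere. Hence
\begin{equation}\label{eq:mono}
g(y + t\nu) \geq g(y + t'\nu) \quad \text{for $y \in \nu^\perp$ and $|t| \leq |t'|$},
\end{equation}
at first for almost all such $(y,t,t')$, and then for all of them by continuity.

Take two points $\xi \neq \eta$ with $\xi_\parallel = \eta_\parallel$ and
$|\xi_\perp| \leq |\eta_\perp|$, and choose $\nu = (\eta - \xi)/|\eta - \xi|$.
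Then $\nu \perp \eB$, and $\xi = y + t\nu$, $\eta = y + t'\nu$ with the same
$y \in \nu^\perp$. Since $|\xi| \leq |\eta|$, we have $|t| \leq |t'|$, and
\eqref{eq:mono} gives $g(\xi) \geq g(\eta)$. Thus $g$ is a radial, nonincreasing
function of $\xi_\perp$ on each hyperplane perpendicular to $\eB$. This means
that $g = g^{*_\eB}$, that is, $Q^\bullet = Q^{\sharp_\eB}$.

Finally, the Fourier transform $g$ of $Q^{\sharp_\eB}$ is invariant under all
$\mathsf{R} \in \mathrm{O}(n)$ that fix $\eB$, which gives (S1). It is also
real-valued, which gives (S2). \hfill $\qed$

\section{Proof of Theorem \ref{thm:conj}}

The continuity of $\widehat{Q}$ was noted after \eqref{eq:EL}. Lemma
\ref{lem:positive} shows that $\widehat{Q}$ has no zeros, and Lemma
\ref{lem:phase} gives the representation of $Q$. Property (S2) holds for
$Q^\bullet$ because its Fourier transform is real-valued. \hfill $\qed$

\appendix

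\section{A Convolution Inequality on the Line}\label{app}

The next lemma is classical. It is due to Riesz \cite{Ri} for three functions,
and it is contained in the inequalities of Rogers \cite{Ro} and of Brascamp, Lieb
and Luttinger \cite{BLL}. We include a direct proof, which needs no approximation
argument. The splitting of a rectangle into hooks is a continuous form of the
chain decomposition of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk
\cite{BTK}. For the link between such combinatorics and convolution inequalities
on $\mathbb{Z}$, see Madiman, Wang and Woo \cite{MWW}.

\begin{lemma}\label{lem:riesz}
Let $j \geq 2$ and let $h_1, \ldots, h_j : \R \to [0,\infty)$ be Borel functions
with $|\{h_i > \tau\}| < \infty$ for all $\tau > 0$. Then
\[
(h_1 * \cdots * h_j)(0) \leq (h_1^* * \cdots * h_j^*)(0).
\]
\end{lemma}

\begin{proof}
Write $I(S_1, \ldots, S_j) = (\chi_{S_1} * \cdots * \chi_{S_j})(0)$. Since
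$h_i = \int_0^\infty \chi_{\{h_i > \tau\}} \, d\tau$, it suffices to prove
$I(S_1, \ldots, S_j) \leq I(S_1^*, \ldots, S_j^*)$ for Borel sets of finite
positive measure. We use induction on $j$. For $j = 2$, the claim reads
$|S_1 \cap (-S_2)| \leq \min \{ |S_1|, |S_2| \}$.

Let $j \geq 3$, and put $S = S_1$, $T = S_2$ and $\ell = \min\{|S|, |T|\}$. We
parametrize $S$ from the left and $T$ from the right. That is, for $0<r<|S|$ and
$0<r<|T|$ respectively, we set
\[
a(r) = \min \{ x : |S \cap (-\infty, x)| = r \}, \qquad
b(r) = \max \{ x : |T \cap (x, \infty)| = r \}.
\]
These monotone maps carry Lebesgue measure on $(0,|S|)$ and $(0,|T|)$ to Lebesgue
measure on $S$ and $T$. For $0 < r < \ell$, they carry Lebesgue measure on
$(r,|S|)$ and $(r,|T|)$ to Lebesgue measure on $S^r := S \cap (a(r), \infty)$ and
$T^r := T \cap (-\infty, b(r))$. Define
\[
U_r := \big( a(r) + T^r \big) \cup \big( S^r + b(r) \big).
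\]
The two pieces lie on opposite sides of the point $a(r) + b(r)$. Hence they are
disjoint, and $|U_r| = |S| + |T| - 2r$.

Let $H \geq 0$ be a Borel function. Splitting the rectangle
$(0,|S|) \times (0,|T|)$ according to which coordinate is smaller, we obtain
\begin{align*}
\int_S \int_T H(x + x') \, dx' \, dx
&= \int_0^{|S|} \int_0^{|T|} H\big(a(r) + b(q)\big) \, dq \, dr \\
&= \int_0^\ell \bigg( \int_r^{|T|} H\big(a(r) + b(q)\big) \, dq
 + \int_r^{|S|} H\big(a(q) + b(r)\big) \, dq \bigg) dr \\
&= \int_0^\ell \int_{U_r} H(x) \, dx \, dr .
\end{align*}
With $H(x) = (\chi_{S_3} * \cdots * \chi_{S_j})(-x)$, this becomes
\begin{equation}\label{eq:hooks}
I(S, T, S_3, \ldots, S_j) = \int_0^\ell I(U_r, S_3, \ldots, S_j) \, dr .
\end{equation}
For the pair $S^*, T^*$, the same construction has $a(r) = r - |S|/2$ and
$b(r) = |T|/2 - r$. It produces the centered interval of length
$|S| + |T| - 2r$ with one point removed, which is $U_r^*$ up to a null set. Using
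\eqref{eq:hooks}, the induction hypothesis, and then \eqref{eq:hooks} for the
rearranged sets, we conclude that
\[
I(S, T, S_3, \ldots, S_j) \leq \int_0^\ell I(U_r^*, S_3^*, \ldots, S_j^*) \, dr
= I(S^*, T^*, S_3^*, \ldots, S_j^*). \qedhere
\]
\end{proof}

\end{document}
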